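\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bP}{\mathbf{Pr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title{Near-Maximal Bell Violations with Pauli Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players who share $n$ EPR pairs can violate a Bell inequality by a factor of at most $O(2^n)$. The Khot--Vishnoi game comes within a factor of $n^2$ of this limit, but its questions are $2^n$ bits long and its quantum strategy usually loses. We obtain the same violation using only Pauli measurements, in a game that the quantum players always win. The players must agree on the sign of a Pauli operator, and we show that their classical value is $1/2+\Theta(n^2 2^{-n})$. The proof is elementary, and goes through a sharp bound on the largest diagonal entry of an arbitrary operator in a random stabilizer basis. The same argument controls all cosets of a random self-dual code at once.
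\end{abstract}

\section{Introduction}

Let $n\ge 1$ and $N=2^n$. The Hermitian Pauli operators $P_v$ on $n$ qubits are indexed by the vectors $v$ of $V=\F_2^{2n}$, and $P_u$ commutes with $P_v$ exactly when the standard symplectic form $\langle u,v\rangle$ vanishes. A subspace $L\subset V$ is \emph{Lagrangian} if $L=L^\perp$. The operators $P_v$ with $v\in L$ have a joint orthonormal eigenbasis $\cB_L$, called a \emph{stabilizer basis}. For $s\in\cB_L$ and $v\in L$, we write $s(v)\in\{\pm1\}$ for the eigenvalue of $P_v$ on $s$.

A \emph{Bell functional} is a linear functional of the conditional distribution of the answers of two separated players, given their questions. The \emph{violation} achieved by a quantum strategy is its value divided by the largest absolute value that a classical strategy achieves. Junge, Palazuelos, P\'erez-Garc\'ia, Villanueva, and Wolf \cite{JPPVW} proved that, if each player holds an $N$-dimensional system, then
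\begin{equation}\label{eq:upper}
\text{violation}=O(N).
\end{equation}
Following probabilistic constructions in \cite{JPPVW,JP}, Buhrman, Regev, Scarpa, and de Wolf \cite{BRSW} gave two explicit games with large violations. Entangled players always win their Hidden Matching game, while classical players win with probability at most
\begin{equation}\label{eq:hm}
\frac12+O\left(\frac{n}{\sqrt N}\right).
\end{equation}
Their Khot--Vishnoi game has
\begin{equation}\label{eq:kv}
\text{violation}=\Omega(N/n^2),
\end{equation}
but here the entangled strategy wins only with probability of order $1/n^2$. In both games a question is an $N$-bit string, which specifies a measurement that is in general exponentially hard to perform.

It is natural to ask how close one can come to (\ref{eq:upper}) by measuring Pauli operators on EPR pairs. For qudits of odd prime dimension such experiments have a local model, because their Wigner functions are nonnegative \cite{Gross}, and there is no violation at all. For qubits, the magic square of Mermin and Peres \cite{Mermin,Peres} and parallel repetition \cite{Raz} give a violation of $N^c$ for a small $c>0$.

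We study the natural extension of the magic square to all Pauli operators. In the \emph{Pauli agreement game}, the referee picks a uniformly random nonzero $v\in V$ and two independent, uniformly random Lagrangians $L,L'$ containing $v$. Alice is told $L$ and answers with some $s\in\cB_L$. Bob is told $L'$ and answers with some $t\in\cB_{L'}$. They win if $s(v)=t(v)$. Questions have $O(n^2)$ bits and answers have $n$ bits. Let $\omega_n$ be the largest winning probability of classical players.

\begin{theorem}\label{thm:game}
Players who share $n$ EPR pairs can win the Pauli agreement game with certainty by measuring Pauli operators. For an absolute constant $C$,
\[
\frac12+\frac{n^2}{8N}\ \le\ \omega_n\ \le\ \frac12+\frac{Cn^2}{N}.
\]
In particular, they violate the Bell functional $2\,\bP[\mathrm{win}]-1$ by a factor of $\Theta(N/n^2)$.
\end{theorem}

Thus Pauli measurements match (\ref{eq:kv}), and the classical bias is nearly the square of the one in (\ref{eq:hm}). As for Hidden Matching, the violation is a ratio of biases and not of winning probabilities. We do not close the factor of $n^2$ that remains between (\ref{eq:upper}) and (\ref{eq:kv}).

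If the shared state is replaced by the maximally mixed state with probability $1-\eta$, the quantum bias becomes $\eta$. Hence Pauli measurements detect nonlocality as soon as $\eta>2Cn^2/N$. No projective measurements do so when $\eta$ is below a constant times $n/N$ \cite{APBTA}.

Theorem \ref{thm:game} follows from our main inequality. We write $\|O\|_2=(\tr O^\dagger O)^{1/2}$, and $\E_L$ denotes the average over all Lagrangians.

\begin{theorem}\label{thm:max}
For every operator $O$ on $n$ qubits,
\[
\E_L\ \max_{s\in\cB_L}\left|\langle s|O|s\rangle-\frac{\tr O}{N}\right|\ \le\ 8000\,\frac{n\,\|O\|_2}{N}.
\]
There is a rank one projection for which the left side is at least $n/(2N)$.
\end{theorem}

So a random stabilizer basis does as well here, up to a constant, as any distribution on orthonormal bases, since the proof of the lower bound applies to all of them. A second moment estimate and a union bound give $\sqrt N$ in place of $n$, which says nothing about the game. The closest work that we know of is by Kretschmer et al.\ \cite{KGD}, on the communication needed to find heavy outcomes of a random stabilizer measurement, where a factor of $2^{O(\sqrt n)}$ is lost. Theorem \ref{thm:max} and Markov's inequality also give a two-sided hashing statement for mixed states.

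\begin{corollary}\label{cor:hash}
Let $\eps,\delta>0$, and let $\rho$ be a state with $\tr\rho^2\le(\eps\delta/(8000n))^2$. For all but a $\delta$ fraction of stabilizer bases, every outcome of measuring $\rho$ has probability between $(1-\eps)/N$ and $(1+\eps)/N$.
\end{corollary}

For cosets of a uniformly random subspace, bounds of this kind are known from work on linear hashing \cite{DD,JKZ,Doron,Lund}. Our argument extends them to Lagrangian subspaces, with one obstruction. Fix a quadratic form $Q$ with $Q(u+v)=Q(u)+Q(v)+\langle u,v\rangle$. For $f:V\to\C$, let $\|f\|_2^2=\sum_y|f(y)|^2$, and put
\[
\gamma(f)=\max_{a\in V}\frac1N\Big|\sum_{y\in V}f(y)(-1)^{Q(y)+\langle a,y\rangle}\Big|,
\qquad
\|f\|_*=\frac{\|f\|_2}{\sqrt N}+\|f\|_\infty+\gamma(f).
\]

\begin{theorem}\label{thm:cosets}
For every $f:V\to\C$,
\[
\E_L\ \max_{x\in V}\Big|\sum_{v\in L}f(x+v)-\frac1N\sum_{y\in V}f(y)\Big|=O(n\,\|f\|_*).
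\]
\end{theorem}

The term $\gamma(f)$ cannot be dropped. Indeed, $Q$ is linear on every Lagrangian, and is therefore constant on one of its cosets. For self-dual codes this coset is the shadow of Conway and Sloane \cite{CS}.

Lastly, self-dual codes are known to meet the Gilbert--Varshamov bound \cite{MST}, and random linear codes are known to meet the sphere-covering bound \cite{Blinovsky}. Theorem \ref{thm:cosets} shows that a random self-dual code is perfect up to a polynomial factor.

\begin{theorem}\label{thm:codes}
Let $m$ be a large even integer, and let $\cC$ be a uniformly random self-dual code in $\F_2^m$. For every $S\subset\F_2^m$,
\[
\E\ \max_x|\cC\cap(x+S)|=O\big(m\,(1+2^{-m/2}|S|)\big).
\]
Let $r_0$ be the least radius of a Hamming ball with at least $2^{m/2}$ points. With probability at least $1-1/m$, every ball of radius $r_0+13\log_2m$ contains at least one and at most $m^{O(1)}$ codewords.
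\end{theorem}

The arguments for uniformly random subspaces add one unconstrained generator at a time, which is impossible for a Lagrangian. Instead we compare two Lagrangians that differ in $\log_2 n+O(1)$ dimensions. Modulo either one, the other is an unconstrained random subspace. A large diagonal entry in the first basis makes most entries of a small block large in the second. This cannot happen often, because the large entries would then form a sparse Furstenberg set, that is, a sparse set with a rich flat in many directions. The error term in the comparison is the square root of the quantity being bounded, so the estimate closes on itself.

The technique of passing from a rich flat to its subflats, in order to apply a Kakeya bound, is due to Dhar, Dvir, and Lund \cite{DDL}. Dhar and Dvir \cite{DD} developed the two-sided form that we adapt. Bell inequalities built from the overlaps of two random bases appear in work of Regev \cite{Regev}.

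\paragraph{Organization:} Section \ref{sec:prelim} collects facts about Lagrangians and stabilizer bases. Section \ref{sec:game} restates the game in terms of operators and deduces Theorem \ref{thm:game} from Theorem \ref{thm:max}. The Furstenberg bound is in Section \ref{sec:furst}, and the comparison of nearby bases is in Section \ref{sec:compare}. We apply the comparison to operators in Section \ref{sec:operators}, and to cosets and codes in Section \ref{sec:codes}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Facts from symplectic geometry}

By Witt's theorem, an isometry between two subspaces of $V$ extends to an isometry of $V$. In particular, the isometries act transitively on nonzero vectors, and so
\begin{equation}\label{eq:point}
\bP_L[v\in L]=\frac{N-1}{N^2-1}=\frac1{N+1}\qquad(v\ne0).
\end{equation}
Two Lagrangians are at \emph{distance} $r$ if $\dim(L\cap L')=n-r$. A symplectic basis provides such pairs for every $0\le r\le n$. Note that $(L\cap L')^\perp=L+L'$.

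\begin{lemma}\label{lem:pairs}
Let $(L,L')$ be a uniformly random ordered pair of Lagrangians at distance $r$. Then $L$ is uniform and, given $L$, the space $(L+L')/L$ is a uniformly random $r$-dimensional subspace of $V/L$. The same holds with $L$ and $L'$ exchanged.
\end{lemma}
\begin{proof}
The distribution is symmetric and invariant under isometries. By Witt's theorem, the isometries are transitive on Lagrangians, and those that fix $L$ induce every linear automorphism of $L$. The form identifies $V/L$ with the dual of $L$, so they also induce every automorphism of $V/L$.
\end{proof}

\subsection{Stabilizer bases}

We use the following standard properties of the Pauli operators. They are Hermitian and unitary, $P_0=I$, the product $P_uP_v$ is a scalar multiple of $P_{u+v}$, and $P_uP_v=(-1)^{\langle u,v\rangle}P_vP_u$. The operators $P_v/\sqrt N$ are an orthonormal basis for the inner product $\tr(A^\dagger B)$.

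Fix $L$ and a joint unit eigenvector $s_0$ of $\{P_v\}_{v\in L}$, and put $s_x=P_xs_0$. Up to a phase, $s_x$ depends only on $x+L$, and
\begin{equation}\label{eq:signs}
s_x(v)=(-1)^{\langle x,v\rangle}s_0(v)\qquad(v\in L).
\end{equation}
Distinct cosets give distinct eigenvalues, so $\cB_L=\{s_x:x\in V/L\}$. If $u\notin L$, then $P_u$ anticommutes with some $P_v$ with $v\in L$, and hence $\langle s|P_u|s\rangle=0$ for $s\in\cB_L$. It follows that
\begin{equation}\label{eq:projector}
|s\rangle\langle s|=\frac1N\sum_{v\in L}s(v)P_v\qquad(s\in\cB_L).
\end{equation}

\section{Operator formulation of the game}\label{sec:game}

A \emph{selection} is a choice of one vector $s_L\in\cB_L$ for every Lagrangian $L$. To it we attach the traceless Hermitian operator
\[
A=\E_L\,|s_L\rangle\langle s_L|-\frac IN .
\]

\begin{lemma}\label{lem:value}
With the maximum taken over all selections,
\[
\max\big|2\,\bP[\mathrm{win}]-1\big|=2\omega_n-1=\frac{N(N+1)}{N-1}\,\max\|A\|_2^2 ,
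\]
where the left side ranges over classical strategies.
\end{lemma}
\begin{proof}
By convexity we may assume that the players are deterministic, so each uses a selection. For $v\neq0$, let $\alpha(v)=\E[s_L(v)\mid v\in L]$ for Alice's selection, and define $\beta(v)$ in the same way for Bob's. The questions are independent given $v$, so
\[
2\,\bP[\mathrm{win}]-1=\E_v\,\alpha(v)\beta(v).
\]
By Cauchy--Schwarz, the absolute value is largest when both players use a selection that maximizes $\E_v\alpha(v)^2$. By (\ref{eq:point}) and (\ref{eq:projector}),
\[
A=\frac1{N(N+1)}\sum_{v\ne0}\alpha(v)P_v,
\qquad\text{so}\qquad
\|A\|_2^2=\frac{N-1}{N(N+1)}\,\E_v\alpha(v)^2.\qedhere
\]
\end{proof}

The next lemma gives the lower bounds in both Theorem \ref{thm:game} and Theorem \ref{thm:max}.

\begin{lemma}\label{lem:lower}
There is a unit vector $\psi$ with $\E_L\max_{s\in\cB_L}|\langle s|\psi\rangle|^2\ge(1+n/2)/N$.
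\end{lemma}
\begin{proof}
Choose $\psi$ uniformly from the unit sphere of $\C^N$. Its squared coordinates in any orthonormal basis are uniform on the simplex, and the expectation of the largest one is $N^{-1}\sum_{i=1}^N1/i\ge(1+n/2)/N$. Now average over $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:game}, assuming Theorem \ref{thm:max}]
The entangled players share $N^{-1/2}\sum_i|i\rangle|i\rangle$. Alice measures in $\cB_L$, and Bob measures in the complex conjugate of $\cB_{L'}$. Since $\overline{P_v}=\pm P_v$, each of them measures $n$ commuting Pauli operators. The answers $(s,t)$ occur with probability $|\langle s|t\rangle|^2/N$. This is zero if $s(v)\ne t(v)$, because $s$ and $t$ then lie in different eigenspaces of $P_v$.

For any selection, we have $\tr A=0$, and Theorem \ref{thm:max} with $O=A$ gives
\[
\|A\|_2^2=\E_L\langle s_L|A|s_L\rangle\le 8000\,n\|A\|_2/N.
\]
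Hence $\|A\|_2\le8000\,n/N$. In the other direction, take $\psi$ from Lemma \ref{lem:lower}, and let $s_L$ maximize $|\langle s|\psi\rangle|$. Then $\|A\|_2\ge\langle\psi|A|\psi\rangle\ge n/(2N)$. Both bounds on $\omega_n$ follow from Lemma \ref{lem:value}.
\end{proof}

\section{A Furstenberg bound for blocks}\label{sec:furst}

We first bound the fraction of directions in which a sparse set can have a half-full flat. The proof uses the exponential potential of Guruswami, H{\aa}stad, Sudan, and Zuckerman \cite{GHSZ}, which Jaber, Kumar, and Zuckerman \cite{JKZ} applied to linear hashing.

\begin{lemma}\label{lem:flats}
Let $K\subset\F_2^n$ have density $\mu$, and let $w_1,\dots,w_k\in\F_2^n$ be independent and uniform, where $2^k\ge4n$. With probability at least $1-7\mu$, there is no $x$ such that $x+\sum_i\eps_iw_i\in K$ for at least half of all $\eps\in\{0,1\}^k$.
\end{lemma}
\begin{proof}
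Put $F_0=1_K$ and $F_j(x)=F_{j-1}(x)+F_{j-1}(x+w_j)$, and let $\Phi_j=\E_x\,e^{F_j(x)}\ge1$. For uniform $x$ and $w_j$, the points $x$ and $x+w_j$ are independent. Hence
\[
\E[\Phi_j\mid w_1,\dots,w_{j-1}]=\Phi_{j-1}^2 .
\]
By Jensen's inequality, $\E\ln\Phi_k\le2^k\ln\Phi_0\le2^k(e-1)\mu$. If $F_k(x)\ge2^{k-1}$ for some $x$, then
\[
\ln\Phi_k\ge2^{k-1}-n\ln 2\ge2^{k-2}.
\]
By Markov's inequality, this has probability at most $4(e-1)\mu\le7\mu$.
\end{proof}

For $K\subset\F_2^n\times\F_2^n$, call a subspace $U\subset\F_2^n$ \emph{$K$-rich} if, for some $x$, at least $7/8$ of the points of $(x+U)\times U$ are in $K$. The product $U\times U$ is far from being a random subspace. However, the second factor is not translated, and this lets us treat it one point at a time.

\begin{lemma}\label{lem:blocks}
Let $K\subset\F_2^n\times\F_2^n$ have density $\mu$, and suppose that $8n\le2^r\le2^n$. A uniformly random $r$-dimensional subspace is $K$-rich with probability at most $56\mu$.
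\end{lemma}
\begin{proof}
Write $K_\xi=\{y:(y,\xi)\in K\}$, and let $p$ be the probability in question. Choose $\xi,w_1,\dots,w_{r-1}$ independently and uniformly. They are linearly independent with probability at least $\prod_{i\ge1}(1-2^{-i})>1/4$. Given this, their span $U$ is uniform, and given $U$, the vector $\xi$ is uniform on $U\setminus\{0\}$.

Suppose that $U$ is $K$-rich, with translate $x+U$. For at least $3/4$ of all $\xi\in U$, and hence for at least half of the nonzero ones, $K_\xi$ contains at least half of $x+U$. For such $\xi$, it contains at least half of one of the two cosets of $\operatorname{span}(w_1,\dots,w_{r-1})$ in $x+U$.

Thus the event excluded in Lemma \ref{lem:flats} occurs for the set $K_\xi$ with probability at least $p/8$. Since $\xi$ is independent of the $w_i$, and the average density of $K_\xi$ is $\mu$, that lemma gives $p/8\le7\mu$.
\end{proof}

\section{Comparing nearby bases}\label{sec:compare}

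Theorems \ref{thm:max} and \ref{thm:cosets} both concern a family of orthonormal bases indexed by Lagrangians. We isolate the property that the two families share.

\begin{definition}\label{def:compatible}
Suppose that, for each Lagrangian $L$, we are given an orthonormal basis $\{e^L_{x,\xi}:x,\xi\in V/L\}$ of a fixed Hilbert space of dimension $N^2$. These bases are \emph{compatible} if the following holds whenever $L$ and $L'$ are at distance $r$. Put $B=L+L'$. For every $x\in V$ there is $x'\in V$ such that
\[
\operatorname{span}\{e^L_{x+c,c'}:c,c'\in B/L\}=\operatorname{span}\{e^{L'}_{x'+a,a'}:a,a'\in B/L'\},
\]
and $|\langle e^L_{x,0},e^{L'}_{x'+a,a'}\rangle|=2^{-r}$ for all $a,a'\in B/L'$.
\end{definition}

Given compatible bases and a vector $f$, put $Z_L(x,\xi)=N|\langle e^L_{x,\xi},f\rangle|$. The average of $Z_L^2$ over $(V/L)^2$ is $\|f\|^2$. We also need its averages over three special subspaces through $(x,0)$:
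\begin{equation}\label{eq:T}
T_L=\max_x\frac1N\sum_{c\in V/L}\Big(Z_L(x+c,0)^2+Z_L(x,c)^2+Z_L(x+c,c)^2\Big).
\end{equation}
From now on, $R=2^r$ is the least power of two with $R\ge8n$. Then $R<16n$, and $R\le N$ if $n\ge6$.

\begin{proposition}\label{prop:compare}
If $n\ge6$, then for all compatible bases and all $f$,
\[
\E_L\max_xZ_L(x,0)\le32R\,\|f\|+12\sqrt{R\,\E_LT_L}.
\]
\end{proposition}
\begin{proof}
Let $(L,L')$ be a uniformly random pair at distance $r$, and let $B=L+L'$. Choose $x=x(L)$ to maximize $Z_L(x,0)$, and call the maximum $X$. Define
\[
Y=\sum_{\substack{c,c'\in B/L\\(c,c')\ne(0,0)}}Z_L(x+c,c')^2 .
\]

We start by bounding $\E Y$. Fix $L$, so that $B/L$ is a uniformly random $r$-dimensional subspace by Lemma \ref{lem:pairs}. Two linearly independent vectors $c,c'$ both lie in it with probability
\[
\frac{(R-1)(R-2)}{(N-1)(N-2)}\le\frac{R^2}{N^2}.
\]
Every other nonzero pair has the form $(c,0)$, $(0,c)$, or $(c,c)$, and appears with probability at most $R/N$. Therefore
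\begin{equation}\label{eq:EY}
\E Y\le R^2\|f\|^2+R\,\E_LT_L .
\end{equation}

Next we show that a large entry spreads over a block. Take $x'$ as in Definition \ref{def:compatible}. The projection of $f$ to the common span is a multiple of $e^L_{x,0}$, of norm $X/N$, plus an orthogonal vector $f_1$ with $N^2\|f_1\|^2=Y$. By the triangle inequality,
\[
\big|Z_{L'}(x'+a,a')-X/R\big|\le N\,|\langle e^{L'}_{x'+a,a'},f_1\rangle|\qquad(a,a'\in B/L').
\]
Squaring and summing gives
\begin{equation}\label{eq:spread}
\sum_{a,a'\in B/L'}\big(Z_{L'}(x'+a,a')-X/R\big)^2\le Y.
\end{equation}

Fix $t>0$, and let
\[
K=\{(y,\xi)\in(V/L')^2:Z_{L'}(y,\xi)\ge t/(2R)\}.
\]
This set depends only on $L'$, and its density is at most $4R^2\|f\|^2/t^2$. Suppose that $X>t$ and $Y\le t^2/32$. Each pair with $(x'+a,a')\notin K$ contributes more than $t^2/(4R^2)$ to the left side of (\ref{eq:spread}). There are thus at most $R^2/8$ such pairs, and $B/L'$ is $K$-rich.

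Now condition on $L'$ instead of $L$. By Lemmas \ref{lem:pairs} and \ref{lem:blocks}, $B/L'$ is $K$-rich with probability at most $224R^2\|f\|^2/t^2$. Together with (\ref{eq:EY}) and Markov's inequality, this gives
\[
\bP[X>t]\le\frac{224R^2\|f\|^2+32\,\E Y}{t^2}\le\frac{D}{t^2},
\qquad D=256R^2\|f\|^2+32R\,\E_LT_L .
\]
Integrating $\min(1,D/t^2)$ over $t>0$ yields $\E X\le2\sqrt D$, and the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{thm:max}}\label{sec:operators}

We work in the space of operators, with inner product $\tr(A^\dagger B)$, and take
\[
e^L_{x,\xi}=|s_x\rangle\langle s_{x+\xi}|,
\]
where $\{s_x\}$ is the basis $\cB_L$.

\begin{lemma}\label{lem:opcompatible}
These bases are compatible.
\end{lemma}
\begin{proof}
Let $L,L'$ be at distance $j$, let $B=L+L'$, and write $\cB_{L'}=\{s'_y\}$. Let $H$ be the joint eigenspace of $\{P_w:w\in L\cap L'\}$ that contains $s_x$. Both $\cB_L$ and $\cB_{L'}$ consist of joint eigenvectors of these operators. By (\ref{eq:signs}) and the identity $(L\cap L')^\perp=B$, the space $H$ has the two bases
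\[
\{s_{x+c}:c\in B/L\}\qquad\text{and}\qquad\{s'_{x'+a}:a\in B/L'\}
\]
for some $x'$. Both spans in Definition \ref{def:compatible} are therefore the space of all operators on $H$.

The unitaries $P_v$ with $v\in L$ fix $s_x$ up to sign. Up to phases, they permute the $2^j$ vectors $s'_{x'+a}$ transitively. Hence $|\langle s_x|s'_{x'+a}\rangle|=2^{-j/2}$ for every $a$, and the required inner products have modulus $2^{-j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
The lower bound is Lemma \ref{lem:lower}, with $O=|\psi\rangle\langle\psi|$. For the upper bound, let $\kappa$ be the least constant such that
\begin{equation}\label{eq:kappa}
\E_L\max_{s\in\cB_L}\big|N\langle s|O|s\rangle-\tr O\big|\le\kappa\,\|O\|_2
\end{equation}
for all $O$. Trivially $\kappa\le2N$, so we may assume that $n\ge6$. Subtracting $(\tr O)I/N$ from $O$ leaves the left side unchanged and does not increase $\|O\|_2$. It is therefore enough to consider $O$ with $\tr O=0$ and $\|O\|_2=1$.

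Apply Proposition \ref{prop:compare} with $f=O$, so that $Z_L(x,\xi)=N|\langle s_x|O|s_{x+\xi}\rangle|$. We bound the three parts of (\ref{eq:T}) in turn. By (\ref{eq:signs}), (\ref{eq:projector}), and the orthogonality of characters, the first part is
\[
N\sum_{s\in\cB_L}|\langle s|O|s\rangle|^2=\sum_{v\in L}|\tr(OP_v)|^2 .
\]
This does not depend on $x$. The term $v=0$ vanishes, and the sum over all of $V$ is $N$. By (\ref{eq:point}), the expectation is at most $1$.

Since $\cB_L$ is an orthonormal basis, the second and third parts are
\[
N\langle s_x|OO^\dagger|s_x\rangle\qquad\text{and}\qquad N\langle s_x|O^\dagger O|s_x\rangle .
\]
The operators $OO^\dagger$ and $O^\dagger O$ have trace $1$ and Hilbert--Schmidt norm at most $1$. Applying (\ref{eq:kappa}) to them, the maximum over $x$ of each part has expectation at most $1+\kappa$.

Hence $\E_LT_L\le3+2\kappa$. Taking the supremum over $O$, we obtain
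\[
\kappa\le32R+12\sqrt{R(3+2\kappa)} .
\]
If $\kappa\ge3$, the last term is at most $\sqrt{432R\kappa}\le\kappa/2+216R$. We conclude that $\kappa\le496R<8000n$.
\end{proof}

\section{Proof of Theorems \ref{thm:cosets} and \ref{thm:codes}}\label{sec:codes}

We now work in the space of functions on $V$. Choosing coset representatives, put
\[
e^L_{x,\xi}(y)=N^{-1/2}\,1_{x+L}(y)\,(-1)^{\langle\xi,y\rangle}.
\]
A different choice changes these functions only by signs, and they form an orthonormal basis.

\begin{lemma}\label{lem:fncompatible}
These bases are compatible.
\end{lemma}
\begin{proof}
Let $L,L'$ be at distance $j$, let $B=L+L'$ and $W=L\cap L'$, and take $x'=x$. The functions that are supported on $x+B$ and invariant under $W$ form a space of dimension $4^j$. Since $B=W^\perp$, this space contains both families in Definition \ref{def:compatible}, and each family has $4^j$ members. The supports of $e^L_{x,0}$ and $e^{L'}_{x+a,a'}$ meet in a coset of $W$. This coset has $N/2^j$ points, and both functions are constant on it, so the inner product has modulus $2^{-j}$.
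\end{proof}

Write $\widehat h(\xi)=N^{-1}\sum_yh(y)(-1)^{\langle\xi,y\rangle}$, so that $\|\widehat h\|_2=\|h\|_2$. Poisson summation and Parseval's identity give, for every $z\in V$,
\begin{equation}\label{eq:poisson}
\frac1N\sum_{y\in V/L}\Big|\sum_{v\in L}h(y+v)(-1)^{\langle z,v\rangle}\Big|^2=\sum_{\xi\in z+L}|\widehat h(\xi)|^2 .
\end{equation}
We also use a standard Gauss sum. If the form is nondegenerate on a subspace $W$, then expanding the square shows that
\begin{equation}\label{eq:gauss}
\Big|\sum_{y\in x+W}(-1)^{Q(y)+\langle a,y\rangle}\Big|^2=|W|\qquad(x,a\in V).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cosets}]
Let $\kappa$ be the least constant such that the expectation in the theorem is at most $\kappa\|f\|_*$ for all $f$. Again $\kappa\le2N$, and we may assume that $n\ge6$. By (\ref{eq:gauss}) we have $\gamma(1)=1$, so subtracting the mean of $f$ increases $\|f\|_*$ by a factor of at most $3$. Suppose, then, that $f$ has mean zero and $\|f\|_*=1$. Put $\sigma=\|f\|_2/\sqrt N$.

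Apply Proposition \ref{prop:compare} to $f/\sqrt N$, so that
\[
Z_L(x,\xi)=\Big|\sum_{v\in L}f(x+v)(-1)^{\langle\xi,v\rangle}\Big| .
\]
By (\ref{eq:poisson}), the first part of (\ref{eq:T}) is $\sum_{\xi\in L}|\widehat f(\xi)|^2$. Since $\widehat f(0)=0$, its expectation is at most $\sigma^2$. By Parseval's identity on $L$, the second part is the sum of $|f|^2$ over $x+L$.

For the third part, put $h=(-1)^Qf$ and $y=x+c$. The function $v\mapsto Q(v)+\langle x,v\rangle$ is linear on $L$, so it equals $\langle z,v\rangle$ there for some $z$. For $v\in L$,
\[
f(y+v)(-1)^{\langle c,v\rangle}=(-1)^{Q(y)}\,h(y+v)(-1)^{\langle z,v\rangle}.
\]
By (\ref{eq:poisson}), the third part is the sum of $|\widehat h|^2$ over $z+L$.

Let $g$ be either $|f|^2$ or $|\widehat h|^2$, and let $b=\|f\|_\infty+\gamma(f)=1-\sigma$. Then $g\ge0$ and $\sum_yg(y)=N\sigma^2$. Also $\|g\|_\infty\le b^2$, because $\|\widehat h\|_\infty=\gamma(f)$. It follows that
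\[
\|g\|_*\le\sigma b+b^2+\sigma^2\le1 .
\]
By the definition of $\kappa$, the largest sum of $g$ over a coset of $L$ has expectation at most $1+\kappa$. Hence $\E_LT_L\le3+2\kappa$, and
\[
\kappa\le3\Big(32R+12\sqrt{R(3+2\kappa)}\Big).
\]
This gives $\kappa=O(R)=O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codes}]
Let $E\subset\F_2^m$ be the space of words of even weight, and let $V=E/\{0,\mathbf 1\}$. The dot product induces a nondegenerate alternating form on $V$, with $N=2^{m/2-1}$. Self-dual codes are exactly the preimages of Lagrangians. For $S'\subset V$ and $\mu=|S'|/N$, we have $\|1_{S'}\|_*\le\sqrt\mu+1+\mu$. By Theorem \ref{thm:cosets}, the largest intersection of $S'$ with a coset of $L$ has expectation $O(n(1+\mu))$.

Apply this to the image of $S\cap E$, and to the image of $(S+u)\cap E$ for a word $u$ of weight one. The map $E\to V$ is two-to-one, so the first claim follows.

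We have $r_0=(0.110\ldots+o(1))m$. For radii in $[m/10,m/4]$, increasing the radius by one multiplies the volume of a ball by at least $2$ and at most $11$. A ball of radius $r_0+13\log_2m$ therefore has $m^{O(1)}2^{m/2}$ points. By the first claim and Markov's inequality, the upper bound on the number of codewords fails with probability at most $1/(2m)$.

For the lower bound, let $j$ be the least odd integer with $2^{(j-1)/2}\ge m^3$. Consider the words that have at most $r_0+j$ ones among the first $m-j$ coordinates. There are at least $2^{m/2+j}$ of them, and half of them have even weight. Let $S'\subset V$ be the image of this half, so that $\mu=|S'|/N\ge2^{j-1}$.

The set $S'$ is invariant under the space $W$ of even words supported on the last $j$ coordinates. Since $j$ is odd, $W$ is nondegenerate, and it has dimension $j-1$. By (\ref{eq:gauss}), $\gamma(1_{S'})\le2^{-(j-1)/2}\mu$. Hence $\|1_{S'}\|_*\le3\mu/m^3$.

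By Theorem \ref{thm:cosets} and Markov's inequality, some coset of $L$ misses $S'$ with probability $O(m^{-2})$. If no coset does, then every even word is within distance $r_0+2j$ of $\cC$. Every word is then within distance $r_0+2j+1\le r_0+13\log_2m$.
\end{proof}

\end{document}
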